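\documentclass[manuscript, screen, nonacm]{acmart}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\begin{document}

\title{An Optimal Online Algorithm for Total Weighted Completion Time on Unrelated Machines with Immediate Dispatch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-preemptive online scheduling on unrelated machines with the objective of minimizing the total weighted completion time. Jobs arrive over time. Each job must be dispatched to a machine when it arrives, but the machine may start it later. If all jobs are available at time 0 and are revealed one after another, the optimal competitive ratio is known to be 4. For arbitrary submission times, the best known ratios are 7.216 for deterministic algorithms and about 6.74 for randomized algorithms.

We close this gap with a deterministic 4-competitive algorithm. No algorithm with immediate dispatch is better, even with randomization and preemption. The algorithm is combinatorial and needs $O(n(n+m))$ arithmetic operations for $n$ jobs and $m$ machines. It starts a job only if it can afford a sudden burst of small jobs right afterwards, and it dispatches jobs according to prices that already include the resulting delays. We also obtain improved guarantees for immediate dispatch with stochastic processing times.
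\end{abstract}

\keywords{Online Algorithms, Unrelated Machines, Total Weighted Completion Time, Immediate Dispatch}

\maketitle

\section{Introduction}
\label{sec:introduction}

Unrelated machines are the standard model of a heterogeneous system: job $J_j$ has a weight $w_j$ and a separate processing time $p_{ij}$ on every machine $i$. We want a non-preemptive schedule that minimizes the sum of the weighted completion times. In the online version of this problem, usually written $R\,|\,r_j\,|\sum w_jC_j$, a job is unknown until its submission time $r_j$. We require \emph{immediate dispatch}, that is, the algorithm must irrevocably select the machine of a job at time $r_j$. It remains free to decide when this machine starts the job. An algorithm is $\mathcal{R}$-competitive if its (expected) cost is at most $\mathcal{R}$ times the optimal offline cost on every instance.

The problem combines two difficulties. The first is that a later job may need a machine that we have already loaded. This difficulty appears alone if all jobs are submitted at time 0 and revealed one after another. Then the greedy algorithm is 4-competitive~\cite{GMUX20}, and even randomized algorithms cannot do better~\cite{BK25}. The second is that a running job may block a more important job that arrives slightly later. This difficulty appears alone on a single machine, where the optimal deterministic ratio is 2~\cite{HV96,AP04}.

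For the combination, the optimal ratio has remained open. The best deterministic algorithm is 7.216-competitive~\cite{GMUX21}, randomization gives about 6.74~\cite{Jag23}, and the lower bound is 4. In particular, it was not known whether submission times make the problem any harder.

\subsection{Our Contribution}
\label{sec:contribution}

We show that they do not. We present a deterministic algorithm with immediate dispatch that is 4-competitive for arbitrary weights, processing times, and submission times (Theorem~\ref{thm:main}). Hence, the optimal competitive ratio is exactly 4 for both deterministic and randomized algorithms when the number of machines is unrestricted. The guarantee also holds against an offline schedule that preempts jobs without migrating them.

The algorithm runs in polynomial time. To our knowledge, the best published ratios of polynomial-time non-preemptive algorithms are 7.216 (deterministic) and $4/\ln 2\approx 5.77$ (randomized) even if we drop the requirement of immediate dispatch.

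Our starting point is the approach of Schwiegelshohn~\cite{Sch22} for identical machines: fix a target ratio and delay each job until a burst of small jobs, submitted just after its start, can no longer violate this ratio. On unrelated machines, target ratio 4 allows us to start a job at time $t$ only if its processing time is at most $3t$. We add two components. The first is a start rule that respects this limit and chooses between two candidate jobs in order to keep the weighted average delay small. The second is a dispatch rule based on one virtual queue for every machine and every ratio of weight to processing time. The usual proof of the factor 4 for dispatching stretches the optimal schedule by a factor of 2. With our queues, this stretch leaves enough slack to pay for all waiting and blocking, so that the two losses do not multiply.

Finally, we consider stochastic processing times whose squared coefficients of variation are at most $\Delta$. We improve the ratio $(7.216+3.608\Delta)\,h(\Delta)$ of~\cite{GMUX21} to $(4+2\Delta)\,h(\Delta)$, where $1\leq h(\Delta)<2$ (Theorem~\ref{thm:stochastic}). For every $\Delta$, this is also below the deterministic ratio $(3+\sqrt5)(2+\Delta)$ and the randomized ratio $8+4\Delta$ of~\cite{Jag23}. We do not claim tightness for $\Delta>0$.

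\subsection{Related Work}
\label{sec:related-work}

On a single machine, Hoogeveen and Vestjens~\cite{HV96} obtained the optimal deterministic ratio 2 without weights by delaying each job in proportion to its processing time. Anderson and Potts~\cite{AP04} extended this result to weighted jobs, and Megow and Schulz~\cite{MS04} used such delays on identical machines. Vestjens~\cite{Ves97} derived lower bounds for identical machines from bursts of small jobs. Schwiegelshohn~\cite{Sch22} optimized this pattern and turned it into a rule for computing delays. His paper addresses identical machines with delayed commitment and considers neither unrelated machines nor immediate dispatch. Avrahami and Azar~\cite{AA07} studied immediate dispatch on identical machines.

The work closest to ours is by Gupta, Moseley, Uetz, and Xie~\cite{GMUX20,GMUX21} and by J\"ager~\cite{Jag23}. Gupta et al.\ analyzed greedy dispatching with the dual fitting method of Anand, Garg, and Kumar~\cite{AGK12}. For jobs with submission times, they first stated the ratio 6 and later corrected it to 7.216. J\"ager dispatches jobs according to the cost of a virtual preemptive schedule, which loses a factor of 4, and then converts this schedule on every machine. With the randomized conversion of Goemans et al.~\cite{GQS02}, this gives $4\cdot 1.6853\approx 6.74$. Borst and Kashaev~\cite{BK25} proved the lower bound 4 for randomized algorithms.

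We use several ideas from this literature. Lemma~\ref{lem:opt} follows the dual fitting argument of~\cite{AGK12,GMUX20,Jag23}, although we state it without a linear program. Dispatching by a surrogate cost appears in~\cite{GMUX21,Jag23}. The decomposition of the objective by the ratio of weight to processing time is also standard, see~\cite{GQS02,CCG11}.

Without immediate dispatch, an algorithm can collect jobs and schedule them in batches. In this way, Hall, Schulz, Shmoys, and Wein~\cite{HSSW97} obtained ratio 8 in polynomial time, and Chakrabarti et al.~\cite{CPS96} obtained $4/\ln 2$ with randomization. Bienkowski, Kraska, and Liu~\cite{BKL21} achieved the deterministic ratio 3 and the randomized ratio $1+1/\ln 2$ by repeatedly solving an NP-hard problem. With preemption and migration, J\"ager, Lindermayr, and Zondervan~\cite{JLZ26} recently reached ratio 3 even without knowledge of the job sizes. Due to the lower bound 4, these last three ratios are out of reach in our model.

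\subsection{Outline}
\label{sec:outline}

Section~\ref{sec:notations} introduces our notation. Section~\ref{sec:pattern} derives the limit on start times from the burst pattern, and Section~\ref{sec:lower} recalls why the target ratio must be at least 4. In Section~\ref{sec:algorithm}, we describe the algorithm and analyze first a single machine and then the whole system. Section~\ref{sec:stochastic} covers stochastic processing times.

\section{Notations}
\label{sec:notations}

There are $m$ machines and $n$ jobs. The jobs are revealed and dispatched in the order of their indices, and $0\leq r_1\leq\dots\leq r_n$. We have $w_j>0$ and $p_{ij}\in(0,\infty]$, where $p_{ij}=\infty$ means that machine $i$ cannot execute $J_j$. Every job has at least one machine with a finite processing time, and we only consider those machines for the job. The \emph{density} of $J_j$ on machine $i$ is $\rho_{ij}=w_j/p_{ij}$.

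For the online schedule, $p_j$ and $\rho_j$ denote the processing time and the density of $J_j$ on the selected machine, and $S_j$ and $C_j$ denote its start and completion times. A job is \emph{waiting} from its dispatch until its start. Jobs submitted at time $t$ are dispatched before any start decision at time $t$. For two jobs on the same machine, $J_j\succ J_k$ means that $\rho_j>\rho_k$, or that $\rho_j=\rho_k$ and $j<k$. The \emph{best} job of a set is its maximum in this order. We write $w(K)$ for the total weight of a job set $K$ and $(z)^+$ for $\max\{z,0\}$.

\section{Key Pattern}
\label{sec:pattern}

The pattern of~\cite{Ves97,Sch22} consists of many small jobs that are submitted just after the start of a long job. On identical machines, its effect depends on the availability of all machines. On unrelated machines, the adversary can direct the whole burst to one machine. This leads to a separate condition for every machine, of the form known from the single machine problem~\cite{HV96}.

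\begin{lemma}
\label{lem:pattern}
If a deterministic $\mathcal{R}$-competitive algorithm starts job $J_j$ at time $t$, then $p_j\leq(\mathcal{R}-1)\,t$.
\end{lemma}

\begin{proof}
Assume $t+p_j>\mathcal{R}t$ and select $r>t$ with $\mathcal{R}r<t+p_j$. We delete all jobs submitted after $t$, which does not change the decisions up to time $t$. At time $r$, we submit $k$ jobs of weight 1 that have processing time $1/k^2$ on the machine of $J_j$ and cannot run elsewhere. The online cost is at least $k(t+p_j)$. An offline schedule can complete the small jobs by time $r+1/k$ and execute all other jobs after time $r+1$. Its cost is $kr+O(1)$ for $k\to\infty$. Hence, the ratio exceeds $\mathcal{R}$ for large $k$.
\end{proof}

Conversely, suppose that every job obeys this limit. Then a job that is running at time $r$ completes by time $\mathcal{R}r$. Our algorithm uses $\mathcal{R}=4$, so a job submitted at time $r$ may be blocked until time $4r$. The analysis must absorb this delay in addition to the cost of all wrong dispatch decisions.

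\section{Lower Bounds}
\label{sec:lower}

The lower bound 4 is due to Borst and Kashaev~\cite{BK25}. For completeness, we give a short proof in our model. It uses nested machine sets as in~\cite{ANR95}. Let $H_m=\sum_{k=1}^m 1/k$.

\begin{theorem}[cf.~\cite{BK25}]
\label{thm:lower}
On $m$ unrelated machines, every randomized online algorithm with immediate dispatch has competitive ratio at least $4-16/H_m$. This holds even if all weights are 1 and the algorithm may preempt jobs without migrating them.
\end{theorem}

\begin{proof}
Let $\sigma$ be a uniformly random permutation of the machines and let $N$ be large. For $\ell=m,m-1,\dots,1$, we submit $n_\ell=\lceil N/\sqrt{\ell}\,\rceil$ jobs at time $(m-\ell)/m$. They have processing time 1 on the machines in $\{\sigma(1),\dots,\sigma(\ell)\}$ and cannot run elsewhere. If we execute group $\ell$ on machine $\sigma(\ell)$ from time 1 on, then the cost is
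\[
\sum_{\ell=1}^m \frac{n_\ell(n_\ell+3)}{2}=\frac{N^2H_m}{2}+O(N)
\]
for fixed $m$.

Let $L_k$ be the number of jobs that the algorithm dispatches to $\sigma(k)$. Given everything that the algorithm knows when it dispatches group $\ell\geq k$, machine $\sigma(k)$ is uniformly distributed over the $\ell$ machines of this group. Therefore,
\[
\mathbb{E}[L_k]=\sum_{\ell=k}^m\frac{n_\ell}{\ell}\geq N\int_k^{m+1}z^{-3/2}\,dz=2N\Bigl(\frac1{\sqrt k}-\frac1{\sqrt{m+1}}\Bigr).
\]
The jobs on $\sigma(k)$ cost at least $L_k^2/2$. Jensen's inequality and $\sum_{k=1}^m k^{-1/2}\leq2\sqrt m$ show that the expected online cost is at least
\[
2N^2\sum_{k=1}^m\Bigl(\frac1k-\frac{2}{\sqrt{k(m+1)}}\Bigr)\geq 2N^2(H_m-4).
\]
Some fixed permutation causes at least this expected cost. The claim follows for $N\to\infty$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

Our algorithm consists of a dispatch rule (Algorithm~\ref{alg:dispatch}) and a start rule (Algorithm~\ref{alg:start}). The dispatch rule never looks at the actual schedule, and the start rule of a machine only looks at the jobs on this machine.

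The dispatch rule stores a value $e_i(x)$ for every machine $i$ and every \emph{level} $x>0$. This value is the end of a virtual queue that contains the jobs of density at least $x$ on machine $i$ in the order of their submission. In these queues, job $J_j$ does not start before time $2r_j+\xi p_j$, where
\[
\xi=\frac{49}{60}.
\]

\begin{algorithm}[ht]
\caption{Dispatch Rule}
\label{alg:dispatch}
\begin{algorithmic}[1]
\State $e_i(x)\gets0$ for all machines $i$ and all $x>0$
\For{each job $J_j$ at its submission time}
\State compute for every machine $i$ the price $\displaystyle \pi_{ij}=p_{ij}\int_0^{\rho_{ij}}\bigl(\max\{e_i(x),\,2r_j+p_{ij}\}+p_{ij}\bigr)\,dx$
\State dispatch $J_j$ to a machine $i$ with minimum price and let $\pi_j=\pi_{ij}$
\For{all $x\in(0,\rho_j]$}
\State $s_j(x)\gets\max\{e_i(x),\,2r_j+\xi p_j\}$
\State $e_i(x)\gets s_j(x)+p_j$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

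At time $t$, the start rule normally selects the best waiting job with processing time at most $\frac52t$. If this job is long, then it may block better jobs that have narrowly missed the threshold. In this case, the rule also considers the best job permitted by Lemma~\ref{lem:pattern} and starts the candidate that harms those jobs less.

\begin{algorithm}[ht]
\caption{Start Rule, applied at every time $t$ at which the machine is free}
\label{alg:start}
\begin{algorithmic}[1]
\If{no waiting job has processing time at most $\frac52t$}
\State remain idle
\Else
\State $J_u\gets$ best waiting job with processing time at most $\frac52t$
\If{$p_u\leq2t$}
\State start $J_u$
\Else \Comment{we call $t$ a \emph{critical} time}
\State $J_v\gets$ best waiting job with processing time at most $3t$
\State $K_t\gets$ set of waiting jobs $J_j$ with $\frac52t<p_j\leq\frac{10}3t$
\State start a job $J_g\in\{J_u,J_v\}$ that minimizes $c(g)=p_g\cdot w(\{J_j\in K_t: J_j\succ J_g\})$
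\EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

Each $e_i$ is a step function whose breakpoints are densities of jobs on machine $i$. Hence, dispatching a job takes $O(n+m)$ arithmetic operations. We only need to apply the start rule at a submission, at a completion, and when an idle machine reaches time $\frac25p_j$ for its shortest waiting job $J_j$. There are $O(n)$ such events, and each takes $O(n)$ operations. Every job is eventually started.

\begin{theorem}
\label{thm:main}
Algorithms~\ref{alg:dispatch} and~\ref{alg:start} are 4-competitive for minimizing the total weighted completion time on unrelated machines with immediate dispatch. The guarantee also holds against an offline schedule with preemption but without migration.
\end{theorem}

We prove the theorem with four lemmas. The first two bound the online cost by the virtual cost
\begin{align}
\label{eq:virtual}
U=\sum_{j=1}^nU_j,\qquad U_j=w_j\Bigl(2r_j+\frac{p_j}2\Bigr)+p_j\int_0^{\rho_j}\bigl(s_j(x)+p_j\bigr)\,dx .
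\end{align}
The other two compare $U$ with the optimal cost.

\subsection{Analysis of One Machine}
\label{sec:one_machine}

In this subsection, we fix a machine, and all sums range over the jobs dispatched to it. The \emph{access time} $a_j$ of job $J_j$ is the smallest $\tau\in[0,S_j]$ such that throughout $[\tau,S_j)$, the machine is busy with jobs that are better than $J_j$. No job starts at time 0, so $a_j>0$. Immediately before $a_j$, the machine is either idle or finishing a job that is worse than $J_j$.

\begin{lemma}
\label{lem:access}
The access times satisfy
\begin{align}
\label{eq:access_each}
a_j&\leq4r_j+\tfrac75\,p_j\qquad\mbox{for every job $J_j$, and}\\
\label{eq:access_sum}
\sum_jw_ja_j&\leq\sum_jw_j\bigl(4r_j+\tfrac65\,p_j\bigr).
\end{align}
\end{lemma}

\begin{proof}
First assume that the machine is idle immediately before $a_j$. If $a_j>r_j$, then $J_j$ is waiting at the end of this idle period, which implies $p_j\geq\frac52a_j$. Hence, $a_j\leq\max\{r_j,\frac25p_j\}$.

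Otherwise, $a_j=t+p_g$ for a job $J_g\prec J_j$ that starts at time $t$. The start rule guarantees $p_g\leq3t$. If $t<r_j$, then $a_j\leq4r_j$. If $t\geq r_j$, then $J_j$ is waiting at time $t$ and has been passed over for a worse job. There are three cases.
\begin{enumerate}
\item Time $t$ is not critical. Then $p_j>\frac52t$ and $a_j\leq3t<\frac65p_j$.
\item Time $t$ is critical and $g=u$. Then $p_j>\frac52t$ and $a_j\leq\frac72t<\frac75p_j$.
\item Time $t$ is critical and $g=v$. Then $p_j>3t$ and $a_j\leq4t<\frac43p_j$.
\end{enumerate}
This proves Eq.~\eqref{eq:access_each}. In the last two cases, $J_j\notin K_t$ implies $p_j>\frac{10}3t$ and thus $a_j\leq4t<\frac65p_j$. Therefore, every job that belongs to no set $K_t$ satisfies $a_j\leq4r_j+\frac65p_j$.

Now consider a critical time $t$ and the job $J_g$ started at $t$. We have $p_u>2t$, and $v\neq u$ implies $p_v>\frac52t$. Hence, $p_g>2t$, and every later decision takes place at a time $t'>3t$. All jobs of $K_t$ have processing time at most $\frac{10}3t<\frac52t'$. This has two consequences. First, the sets $K_t$ of different critical times are disjoint. Second, as long as a job $J_j\in K_t$ is waiting after the completion of $J_g$, the machine is not idle and every candidate of the start rule is at least as good as $J_j$. Therefore, $a_j\leq t+p_g$ if $J_j\succ J_g$, and $a_j\leq t$ otherwise. We obtain
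\[
\sum_{J_j\in K_t}w_ja_j\leq t\cdot w(K_t)+\min\{c(u),c(v)\}\leq t\cdot w(K_t)+\tfrac45\,c(u)+\tfrac15\,c(v).
\]
Let $K_t^+=\{J_j\in K_t:p_j>3t\}$. We have $c(u)\leq\frac52t\cdot w(K_t)$. Every job of $K_t$ that is better than $J_v$ belongs to $K_t^+$, so $c(v)\leq3t\cdot w(K_t^+)$. This yields
\[
\sum_{J_j\in K_t}w_ja_j\leq3t\cdot w(K_t\setminus K_t^+)+\tfrac{18}5t\cdot w(K_t^+)\leq\tfrac65\sum_{J_j\in K_t}w_jp_j .
\]
Summing over the disjoint sets $K_t$ and the remaining jobs gives Eq.~\eqref{eq:access_sum}.
\end{proof}

The next lemma relates the actual schedule to the virtual queues. It uses both bounds on the access times.

\begin{lemma}
\label{lem:machine}
On every machine, $\sum_jw_jC_j\leq\sum_jU_j$.
\end{lemma}

\begin{proof}
Due to $w_j=p_j\rho_j$, we have
\begin{align}
\label{eq:levels}
\sum_jw_jC_j=\int_0^\infty\sum_{j:\,\rho_j\geq x}p_jC_j\;dx .
\end{align}
Fix a level $x$. Consider a maximal time interval during which the machine continuously executes jobs of density at least $x$. Let $\tau$ be its left end and $B$ the set of indices of its jobs. For $j\in B$, let $q_j=\sum_{k\in B,\,k<j}p_k$. Regardless of the order of execution,
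\begin{align}
\label{eq:block}
\sum_{j\in B}p_jC_j=\tau\sum_{j\in B}p_j+\sum_{j,k\in B,\;k\leq j}p_jp_k=\sum_{j\in B}p_j(\tau+q_j+p_j).
\end{align}

Let $f$ be the smallest index in $B$. The value $e_i(x)$ of our machine never decreases, and every job of $B$ is appended to the virtual queue of level $x$. Therefore,
\begin{align}
\label{eq:queue}
s_j(x)\geq s_f(x)+q_j\geq2r_f+\xi p_f+q_j\qquad\mbox{for all }j\in B.
\end{align}
Immediately before $\tau$, the machine is idle or executes a job of density less than $x$. Hence, $\tau\leq a_j$ for all $j\in B$, including $j=f$. We apply Eq.~\eqref{eq:access_each} to $J_f$ and use $\frac7{12}\cdot\frac75=\xi$ and $r_f\leq r_j$:
\[
\tau\leq\tfrac5{12}a_j+\tfrac7{12}a_f\leq\tfrac5{12}a_j+\tfrac73r_f+\xi p_f\leq\tfrac5{12}a_j+\tfrac13r_j+2r_f+\xi p_f .
\]
Together with Eq.~\eqref{eq:queue}, this gives $\tau+q_j\leq\frac5{12}a_j+\frac13r_j+s_j(x)$. We insert this bound into Eq.~\eqref{eq:block}, sum over all intervals of level $x$, and apply Eq.~\eqref{eq:levels}:
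\[
\sum_jw_jC_j\leq\sum_jw_j\bigl(\tfrac5{12}a_j+\tfrac13r_j\bigr)+\sum_jp_j\int_0^{\rho_j}\bigl(s_j(x)+p_j\bigr)\,dx .
\]
By Eq.~\eqref{eq:access_sum}, the first sum on the right is at most $\sum_jw_j(\frac53r_j+\frac12p_j+\frac13r_j)=\sum_jw_j(2r_j+\frac12p_j)$. The claim follows from Eq.~\eqref{eq:virtual}.
\end{proof}

\subsection{Analysis of All Machines}
\label{sec:all_machines}

Let $e_i(x,t)$ be the value of $e_i(x)$ after the dispatch of all jobs with submission time at most $t$. This value is non-decreasing in $t$. We measure by how much the virtual queues extend beyond twice the current time:
\begin{align}
\label{eq:backlog}
D=\sum_{i=1}^m\int_0^\infty\!\!\int_0^\infty\bigl(e_i(x,t)-2t\bigr)^+\,dx\,dt .
\end{align}
The integrand is bounded and has bounded support, so $D$ is finite. We first show that the prices cover both the virtual cost and $D$.

\begin{lemma}
\label{lem:prices}
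$U+2D\leq2\sum_j\pi_j$.
\end{lemma}

\begin{proof}
Let $D_j$ be the value of Eq.~\eqref{eq:backlog} for the instance consisting of the first $j$ jobs. Then $D_0=0$ and $D_n=D$, and it suffices to prove $U_j+2(D_j-D_{j-1})\leq2\pi_j$.

Let $J_j$ be dispatched to machine $i$, and write $r=r_j$ and $p=p_j$. Adding $J_j$ to the first $j-1$ jobs changes the integrand only on machine $i$ and only for $x\leq\rho_j$ and $t\geq r$. Fix such a level $x$, and let $e$ be the value of $e_i(x)$ just before the dispatch of $J_j$. We define
\[
d=(e-2r)^+\qquad\mbox{and}\qquad\bar d=\max\{d,\xi p\},
\]
so that $s_j(x)=2r+\bar d$. For all $t\geq r$, adding $J_j$ raises $e_i(x,t)$ from $e$ to $2r+\bar d+p$. Since $\int_r^\infty(z-2t)^+\,dt=\frac14((z-2r)^+)^2$ for every $z$, we obtain
\begin{align*}
2(D_j-D_{j-1})&=\int_0^{\rho_j}\tfrac12\bigl((\bar d+p)^2-d^2\bigr)\,dx,\\
U_j&=\int_0^{\rho_j}p\bigl(4r+\bar d+\tfrac32p\bigr)\,dx,\\
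2\pi_j&=\int_0^{\rho_j}p\bigl(4r+2\max\{d,p\}+2p\bigr)\,dx,
\end{align*}
where $d$ and $\bar d$ depend on $x$. The terms $4rp$ cancel. It remains to show for every level that
\begin{align}
\label{eq:local}
p\bigl(\bar d+\tfrac32p\bigr)+\tfrac12\bigl((\bar d+p)^2-d^2\bigr)\leq2p\max\{d,p\}+2p^2 .
\end{align}
If $d\geq\xi p$, then $\bar d=d$ and the left side equals $2pd+2p^2$. If $d<\xi p$, then $\bar d=\xi p$, the right side equals $4p^2$, and the left side is at most $(2+2\xi+\frac12\xi^2)\,p^2$. This is less than $4p^2$ because
\begin{align}
\label{eq:xi}
\xi^2+4\xi=\frac{14161}{3600}<4 .
\end{align}
Hence, Eq.~\eqref{eq:local} holds in both cases.
\end{proof}

It remains to compare the prices with an offline schedule. We use a slightly more general notion that will also serve us in Section~\ref{sec:stochastic}. A \emph{profile} is a family of measurable functions $y_{ij}\colon[0,\infty)\to[0,1]$, which describe the rate at which machine $i$ works on job $J_j$. We define
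\[
z_{ij}=\frac1{p_{ij}}\int_0^\infty y_{ij}(t)\,dt\qquad\mbox{and, if $z_{ij}>0$,}\qquad M_{ij}=\frac1{z_{ij}p_{ij}}\int_0^\infty t\,y_{ij}(t)\,dt ,
\]
and we require the following properties:
\begin{enumerate}
\item[(P1)] $y_{ij}(t)=0$ for $t<r_j$, and $\sum_jy_{ij}(t)\leq1$ for all $i$ and $t$;
\item[(P2)] $\sum_iz_{ij}=1$ for every job;
\item[(P3)] $r_j+\frac12p_{ij}\leq M_{ij}<\infty$ whenever $z_{ij}>0$.
\end{enumerate}
The \emph{value} of the profile is $V=\sum_{i,j}w_jz_{ij}(M_{ij}+\frac12p_{ij})$, where we omit the terms with $z_{ij}=0$.

\begin{lemma}
\label{lem:opt}
For every profile with value $V$, we have $\sum_j\pi_j\leq2V+D$.
\end{lemma}

\begin{proof}
Fix $i$ and $j$ with $z_{ij}>0$. By (P1), the function $\mu(t)=y_{ij}(t)/(z_{ij}p_{ij})$ is a probability density on $[r_j,\infty)$, and its mean is $M_{ij}$. Let $e_i(x)$ be the value just before the dispatch of $J_j$. We have $e_i(x)\leq e_i(x,t)$ for all $t\geq r_j$, and (P3) gives $2r_j+p_{ij}\leq\int2t\,\mu(t)\,dt$. Therefore,
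\[
\max\{e_i(x),\,2r_j+p_{ij}\}\leq\int_0^\infty\max\{e_i(x,t),2t\}\,\mu(t)\,dt
=2M_{ij}+\int_0^\infty\bigl(e_i(x,t)-2t\bigr)^+\mu(t)\,dt .
\]
We insert this bound into the definition of $\pi_{ij}$, multiply by $z_{ij}$, and extend the integral of the non-negative last term to all levels:
\[
z_{ij}\pi_{ij}\leq w_jz_{ij}(2M_{ij}+p_{ij})+\int_0^\infty y_{ij}(t)\int_0^\infty\bigl(e_i(x,t)-2t\bigr)^+\,dx\,dt .
\]
The dispatch rule and (P2) imply $\pi_j\leq\sum_iz_{ij}\pi_{ij}$. Now we sum over all $i$ and $j$. The first terms add up to $2V$. By (P1), the second terms add up to at most $D$.
\end{proof}

We can now combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every profile with value $V$, Lemmas~\ref{lem:machine}, \ref{lem:prices}, and~\ref{lem:opt} yield
\begin{align}
\label{eq:final}
\sum_jw_jC_j\;\leq\;U\;\leq\;2\sum_j\pi_j-2D\;\leq\;4V .
\end{align}
Consider any schedule without migration, possibly with preemption, and let $C_j^*$ be its completion times. We set $y_{ij}(t)=1$ if machine $i$ executes $J_j$ at time $t$, and $y_{ij}(t)=0$ otherwise. Properties (P1) and (P2) are immediate. On its machine $i$, job $J_j$ occupies a subset of $[r_j,C_j^*]$ of measure $p_{ij}$. Hence,
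\[
r_j+\tfrac12p_{ij}\leq M_{ij}\leq C_j^*-\tfrac12p_{ij}.
\]
This proves (P3) and $V\leq\sum_jw_jC_j^*$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:main} together show that the optimal competitive ratio is 4.

The proof also explains why the start rule has two candidates. If we always start the best job with processing time at most $3t$, then the argument of Lemma~\ref{lem:access} gives the coefficient $\frac43$ in both of its bounds. The proof of Lemma~\ref{lem:machine} then requires $\xi\geq\frac56$, whereas Eq.~\eqref{eq:xi} only allows $\xi\leq2\sqrt2-2\approx0.828$. The choice at critical times accepts a larger coefficient for individual jobs in return for a smaller one on average.

\section{Stochastic Processing Times}
\label{sec:stochastic}

In stochastic online scheduling~\cite{MUV06,GMUX20}, the processing time of $J_j$ on machine $i$ is a non-negative random variable $P_{ij}$. Its mean $p_{ij}>0$ is revealed at time $r_j$, but its realization only becomes known by executing the job. The processing times of different jobs are independent, and $\mathrm{Var}[P_{ij}]\leq\Delta\,p_{ij}^2$. We compare the expected cost of an online policy with that of any non-preemptive policy that knows all jobs and distributions in advance but cannot anticipate realizations. As in~\cite{GMUX21}, let
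\[
h(\Delta)=\begin{cases}1+\sqrt\Delta/2&\mbox{for }\Delta\leq1,\\ 1+\Delta/(1+\Delta)&\mbox{for }\Delta\geq1.\end{cases}
\]

We use the reduction of Gupta et al.~\cite{GMUX20,GMUX21}. Our policy runs Algorithms~\ref{alg:dispatch} and~\ref{alg:start} on the means. This produces a \emph{nominal} schedule with start times $S_j$ and completion times $C_j$. Each machine executes its jobs in the nominal order and starts $J_j$ at time $S_j$ or at the actual completion of the preceding job, whichever is later. The policy is deterministic, dispatches immediately, and does not need to know $\Delta$.

\begin{theorem}
\label{thm:stochastic}
This policy is $(4+2\Delta)\,h(\Delta)$-competitive for minimizing the expected total weighted completion time on unrelated machines.
\end{theorem}

\begin{proof}
Consider a comparison policy with start times $S_j^*$ and finite expected cost $Z^*$. Let $A_{ij}$ be the event that it executes $J_j$ on machine $i$, and let $y_{ij}(t)$ be the probability that it does so at time $t$. Since the policy cannot anticipate realizations, $P_{ij}$ is independent of the pair $(A_{ij},S_j^*)$. Hence,
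\[
\int_0^\infty y_{ij}(t)\,dt=\Pr[A_{ij}]\,p_{ij}\qquad\mbox{and}\qquad
\int_0^\infty t\,y_{ij}(t)\,dt=\mathbb{E}\bigl[\mathbf{1}_{A_{ij}}S_j^*\bigr]\,p_{ij}+\tfrac12\Pr[A_{ij}]\,\mathbb{E}[P_{ij}^2].
\]
This gives $z_{ij}=\Pr[A_{ij}]$ and $M_{ij}=\mathbb{E}[S_j^*\mid A_{ij}]+\mathbb{E}[P_{ij}^2]/(2p_{ij})$. Due to $p_{ij}^2\leq\mathbb{E}[P_{ij}^2]\leq(1+\Delta)p_{ij}^2$, the functions $y_{ij}$ form a profile with value
\[
V\leq\sum_{i,j}w_jz_{ij}\Bigl(\mathbb{E}[S_j^*\mid A_{ij}]+\bigl(1+\tfrac\Delta2\bigr)p_{ij}\Bigr)\leq\bigl(1+\tfrac\Delta2\bigr)Z^* .
\]
By Eq.~\eqref{eq:final}, the nominal cost $\sum_jw_jC_j$ is at most $(4+2\Delta)Z^*$.

Let $P_k$ be the processing time of $J_k$ on the machine selected by our policy. We claim that
\begin{align}
\label{eq:overrun}
\mathbb{E}\bigl[(P_k-p_k)^+\bigr]\leq\bigl(h(\Delta)-1\bigr)\,p_k .
\end{align}
Let $X=P_k/p_k$. Then $\mathbb{E}[(X-1)^+]=\frac12\mathbb{E}|X-1|\leq\frac12\sqrt\Delta$, which covers $\Delta\leq1$. For $\Delta\geq1$, let $\kappa=1+\Delta\geq2$. Then $\min\{X,1\}\geq2X/\kappa-X^2/\kappa^2$ and $\mathbb{E}[X^2]\leq\kappa$. Hence, $\mathbb{E}[(X-1)^+]=1-\mathbb{E}[\min\{X,1\}]\leq1-1/\kappa$, which proves Eq.~\eqref{eq:overrun}.

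By induction along a machine, the actual start time of $J_j$ is at most $S_j+\sum_k(P_k-p_k)^+$, where the sum ranges over the jobs that precede $J_j$ on this machine. The means of these jobs add up to at most $S_j$. By Eq.~\eqref{eq:overrun}, the expected actual completion time of $J_j$ is therefore at most $h(\Delta)S_j+p_j\leq h(\Delta)C_j$. Multiplying by the weights and summing completes the proof.
\end{proof}

For $\Delta=0$, we recover the optimal ratio 4. For exponentially distributed processing times, we have $\Delta=1$ and obtain ratio 9.

\begin{thebibliography}{99}

\bibitem{AGK12}
S.~Anand, N.~Garg, and A.~Kumar. Resource augmentation for weighted flow-time explained by dual fitting. In \emph{Proc.\ SODA}, 2012.

\bibitem{AP04}
E.~J. Anderson and C.~N. Potts. Online scheduling of a single machine to minimize total weighted completion time. \emph{Mathematics of Operations Research} 29(3), 2004.

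\bibitem{AA07}
N.~Avrahami and Y.~Azar. Minimizing total flow time and total completion time with immediate dispatching. \emph{Algorithmica} 47(3), 2007.

\bibitem{ANR95}
Y.~Azar, J.~Naor, and R.~Rom. The competitiveness of on-line assignments. \emph{Journal of Algorithms} 18(2), 1995.

\bibitem{BKL21}
M.~Bienkowski, A.~Kraska, and H.-H. Liu. Traveling repairperson, unrelated machines, and other stories about average completion times. In \emph{Proc.\ ICALP}, 28:1--28:20, 2021.

\bibitem{BK25}
S.~Borst and D.~Kashaev. Improved online load balancing in the two-norm. arXiv:2511.03345, 2025. To appear in \emph{Proc.\ SODA} 2027.

\bibitem{CPS96}
S.~Chakrabarti, C.~A. Phillips, A.~S. Schulz, D.~B. Shmoys, C.~Stein, and J.~Wein. Improved scheduling algorithms for minsum criteria. In \emph{Proc.\ ICALP}, 1996.

\bibitem{CCG11}
R.~Cole, J.~R. Correa, V.~Gkatzelis, V.~Mirrokni, and N.~Olver. Inner product spaces for MinSum coordination mechanisms. In \emph{Proc.\ STOC}, 2011.

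\bibitem{GQS02}
M.~X. Goemans, M.~Queyranne, A.~S. Schulz, M.~Skutella, and Y.~Wang. Single machine scheduling with release dates. \emph{SIAM Journal on Discrete Mathematics} 15(2), 2002.

\bibitem{GMUX20}
V.~Gupta, B.~Moseley, M.~Uetz, and Q.~Xie. Greed works---online algorithms for unrelated machine stochastic scheduling. \emph{Mathematics of Operations Research} 45(2):497--516, 2020.

\bibitem{GMUX21}
V.~Gupta, B.~Moseley, M.~Uetz, and Q.~Xie. Corrigendum: Greed works---online algorithms for unrelated machine stochastic scheduling. \emph{Mathematics of Operations Research} 46:1230--1234, 2021.

\bibitem{HSSW97}
L.~A. Hall, A.~S. Schulz, D.~B. Shmoys, and J.~Wein. Scheduling to minimize average completion time: Off-line and on-line approximation algorithms. \emph{Mathematics of Operations Research} 22(3), 1997.

\bibitem{HV96}
J.~A. Hoogeveen and A.~P.~A. Vestjens. Optimal on-line algorithms for single-machine scheduling. In \emph{Proc.\ IPCO}, 1996.

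\bibitem{Jag23}
S.~J\"ager. An improved greedy algorithm for stochastic online scheduling on unrelated machines. \emph{Discrete Optimization} 47, 2023. arXiv:2208.06815.

\bibitem{JLZ26}
S.~J\"ager, A.~Lindermayr, and B.~Zondervan. Single-machine guarantees on unrelated machines and beyond: Proportional Fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545, 2026.

\bibitem{MS04}
N.~Megow and A.~S. Schulz. On-line scheduling to minimize average completion time revisited. \emph{Operations Research Letters} 32:485--490, 2004.

\bibitem{MUV06}
N.~Megow, M.~Uetz, and T.~Vredeveld. Models and algorithms for stochastic online scheduling. \emph{Mathematics of Operations Research} 31(3), 2006.

\bibitem{Sch22}
U.~Schwiegelshohn. Online total completion time scheduling on parallel identical machines. arXiv preprint, July 2022.

\bibitem{Ves97}
A.~P.~A. Vestjens. \emph{On-line Machine Scheduling}. PhD thesis, Eindhoven University of Technology, 1997.

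\end{thebibliography}

\end{document}
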